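# The minimum distance and minimum weight words of all Hermitian Grassmann codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hermitian Grassmann code $C(k,m)$ evaluates alternating $k$-forms on the totally isotropic $k$-subspaces of a non-degenerate Hermitian space $\mathbb F_{q^2}^m$. Its minimum distance was known for $k\le2$ and for $(k,m)=(3,6)$. We determine it for all $k$, $m$ and $q$, and we classify all words of minimum weight.

## 1. Introduction

Let $K=\mathbb F_{q^2}$ and $\bar a=a^q$. Let $V$ be an $m$-dimensional $K$-space with a non-degenerate Hermitian form $\eta$, linear in the first variable. Put $x^\flat=\eta(\cdot,x)\in V^*$. We abbreviate "totally isotropic for $\eta$" to *t.i.* A *point* is a 1-dimensional subspace.

A *form of type $(k,r)$* is an element $\varphi\in\bigwedge^kV^*$, where $m=2k+r$ and $r\ge0$. Its *support* is the set of t.i. $k$-subspaces $X$ with $\varphi|_X\ne0$, and its *weight* $w(\varphi)$ is the size of its support. Evaluating these forms on a fixed basis of each t.i. $k$-subspace gives the $K$-linear code $C(k,m)$. Its length is
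$$\prod_{i=r+1}^{m}\bigl(q^i-(-1)^i\bigr)\Big/\prod_{i=1}^k(q^{2i}-1),$$
and its dimension is $\binom mk$ (see [2, 5], or Lemma 2 below).

### Previous results

* The case $k=1$ is classical (Bose and Chakravarti [1]).
* For $k=2$, Cardinali and Giuzzi [3] proved that the minimum distance is $q^{4m-12}-q^{2m-6}$ for $m=4,6$, is $q^{4m-12}$ for even $m\ge8$, and is $q^{4m-12}-q^{3m-9}$ for odd $m$. They classified the minimum weight words for $m\neq5$.
* The case $(k,m)=(3,6)$ follows from De Bruyn and Pralle's classification of the hyperplanes of $DH(5,q^2)$ [8], as noted by Gregory, Piñero-González, Rivera-Laboy and Southern [9].

To my knowledge no other case was known. See [4, 9] for recent accounts of polar Grassmann codes.

### Three families of forms

**Decomposable forms.** If $u_1,\dots,u_k$ is a basis of a subspace $U$, put $\varphi_U=u_1^\flat\wedge\dots\wedge u_k^\flat$. This is determined by $U$ up to a nonzero scalar.

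**Cones.** Let $e\ne0$ be isotropic, and let $\psi$ be a form of type $(k-1,r)$ on $e^\perp/\langle e\rangle$. Pull $\psi$ back to $e^\perp$ and extend it to $V$. The form $e^\flat\wedge\psi$ has type $(k,r)$ and does not depend on the extension. We call it a *cone over $\psi$*.

**Pfaffian forms.** An *$\mathbb F_q$-structure* is the $\mathbb F_q$-span of a $K$-basis. Fix $\theta\in K^*$ with $\bar\theta=-\theta$. A non-degenerate alternating bilinear form $\omega$ on $V$ is *compatible* with $\eta$ if $\omega=\theta\eta$ on some $\mathbb F_q$-structure. Such forms exist for every even $m$. Indeed, $\theta^{-1}$ times a non-singular alternating matrix over $\mathbb F_q$ is Hermitian, and all non-degenerate Hermitian forms on $V$ are equivalent. For even $k$, a *Pfaffian form* is a form
$$(x_1,\dots,x_k)\longmapsto a\operatorname{Pf}\bigl(\omega(x_i,x_j)\bigr),\qquad a\in K^*,\quad\omega\text{ compatible}.$$
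For $k=0$ these are the nonzero constants, which have weight 1.

### The result

**Theorem.** *Let $q$ be any prime power, $1\le k\le m/2$ and $r=m-2k$. The minimum distance of $C(k,m)$ is*
$$d(k,r):=q^{k(2m-3k)}\,\delta(k,r),\qquad
\delta(k,r)=\begin{cases}
\prod_{i=1}^{\lfloor k/2\rfloor}\bigl(1-q^{-(4i-2)}\bigr)& r=0,\\[3pt]
\prod_{i=1}^{\lceil k/2\rceil}\bigl(1-q^{-(4i-2)}\bigr)& r=1,\\[3pt]
\prod_{i=1}^{\lfloor k/2\rfloor}\bigl(1-q^{-(4i+2)}\bigr)& r=2,\\[3pt]
1-q^{-(r+1)}& r\ge3\text{ odd},\\[3pt]
1& r\ge4\text{ even}.
\end{cases}$$
*The forms of minimum weight are exactly the following.*

1. *For even $r\ge4$: the forms $\varphi_U$ with $U$ totally isotropic.*
2. *For odd $r\ge3$: the forms $\varphi_U$ with $\eta|_U$ of rank 1.*
3. *For $r\in\{0,2\}$: the Pfaffian forms if $k$ is even, and the cones over Pfaffian forms if $k$ is odd.*
4. *For $r=1$: the forms $\Phi(v,\cdot,\dots,\cdot)|_V$, where $V\perp\langle v\rangle$ is a fixed non-degenerate extension of $V$ and $\Phi$ is a minimum weight form of type $(k+1,0)$ on it.*

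The minimum distance and the classification are new for all $k\ge3$ with $(k,m)\ne(3,6)$. For example, $C(3,8)$ has minimum distance $q^{21}-q^{15}$, and $C(4,8)$ has minimum distance $q^{16}-q^{14}-q^{10}+q^8$. For $k=2$ we recover the main theorem of [3] and complete its classification at $m=5$.

### Tools and credits

The proof studies the isotropic points at which a form vanishes locally. These are centres of transvections fixing the form, so the following result applies.

**McLaughlin's theorem** [10]. *Let $W$ be a vector space of finite dimension at least 2 over a field $F\neq\mathbb F_2$. Let $G\le SL(W)$ be irreducible and generated by root subgroups, that is, by groups $\{x\mapsto x+t\,\ell(x)u: t\in F\}$ with $0\ne u\in W$, $0\ne\ell\in W^*$ and $\ell(u)=0$. Then $G=SL(W)$, or $G=Sp(W,\omega)$ for a non-degenerate alternating form $\omega$.*

Otherwise we use only standard facts: Witt's theorem, point counts and group orders, and Galois descent. The last says that the fixed vectors of a semilinear involution form an $\mathbb F_q$-structure. In particular, every invariant point is spanned by a fixed vector.

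The double count (3) below is the recursion used in [3]. For $r=0$, cones correspond to the familiar extensions of hyperplanes of dual polar spaces, and hyperplanes attached to symplectic subgeometries were constructed by De Bruyn [7]. The $\mathbb F_q$-structure used in Section 6 goes back to Cooperstein [6].

## 2. Local forms and deep points

Note that $k(2m-3k)=k(k+2r)$. We set $d(0,r)=\delta(0,r)=1$.

Put $\varepsilon_i=1-(-q)^{-i}$. For odd $i$ we have $\varepsilon_i>1$ and $\varepsilon_i\varepsilon_{i+1}=1+q^{-i-1}(q-1-q^{-i})>1$. Hence
$$\varepsilon_i\varepsilon_{i+1}\cdots\varepsilon_j>1\qquad\text{whenever $i$ is odd and }j\ge i.\tag{1}$$
A non-degenerate Hermitian $n$-space has $\mu_n$ isotropic points, where
$$(q^2-1)\mu_n=q^{2n-1}\varepsilon_{n-1}\varepsilon_n=q^{2n-1}+(-1)^n(q-1)q^{n-1}-1.\tag{2}$$

For $x\neq0$, the weight of $x^\flat$ is $q^{2m-3}$ if $x$ is isotropic, and is $\mu_m-\mu_{m-1}=q^{2m-3}\varepsilon_{m-1}$ otherwise. This proves the Theorem for $k=1$ and $r\ne1$, which is the base of our inductions.

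Let $\varphi$ have type $(k,r)$ with $k\ge1$, and write $\iota_u\varphi=\varphi(u,\cdot,\dots,\cdot)$. For an isotropic point $\langle u\rangle$, the form $\iota_u\varphi$ induces a *local form* $\varphi_u$ of type $(k-1,r)$ on $u^\perp/\langle u\rangle$. Its weight is the number of members of the support of $\varphi$ that contain $u$.

Call $\langle u\rangle$ *deep* if $\varphi_u=0$, or equivalently if $u^\flat\wedge\iota_u\varphi=0$. Let $\mathcal D$ be the set of deep points of $\varphi$.

For isotropic $e\ne0$, let $w_e(\varphi)$ be the number of members of the support contained in $e^\perp$. Double counting gives the following, where the sums run over isotropic points:
$$\frac{q^{2k}-1}{q^2-1}\,w(\varphi)=\sum_{\langle u\rangle}w(\varphi_u),\tag{3}$$
$$w(\varphi)=w_e(\varphi)+q^{-2(k-1)}\sum_{\langle u\rangle\not\subset e^\perp}w(\varphi_u).\tag{4}$$

### Expansion at a deep point

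Let $\langle e\rangle$ be deep. Choose an isotropic $f$ with $\eta(e,f)=1$, and put $V'=\langle e,f\rangle^\perp$. Regard forms on $V'$ as forms on $V$ by orthogonal projection. Since $\varphi_e=0$, we can write
$$\varphi=e^\flat\wedge\psi+\alpha+e^\flat\wedge f^\flat\wedge\beta,\tag{5}$$
where $\psi,\alpha,\beta$ are forms on $V'$ of degrees $k-1$, $k$, $k-2$. (If $k=1$, put $\beta=0$.) When $\alpha=\beta=0$, the form $\varphi$ is a cone over $\psi$.

The isotropic points outside $e^\perp$ are uniquely represented by the vectors
$$u=f+x+te,\qquad x\in V',\quad t+\bar t=-\eta(x,x).$$
There are $q$ values of $t$ for each $x$. Define a linear map $g_u$ by
$$g_ue=e,\qquad g_uf=u,\qquad g_uy=y-\eta(y,x)e\quad(y\in V').$$
It is a unipotent isometry, so $g_u\in SU(V)$. It identifies $V'$ isometrically with $u^\perp/\langle u\rangle$.

**Lemma 1.** *Under this identification, $\varphi_u$ is the form*
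$$\psi_x:=\psi+\iota_x\alpha-x^\flat\wedge\beta .$$
*Consequently, with $\mathbb E_x$ denoting the average over $x\in V'$,*
$$w(\varphi)=w_e(\varphi)+q^{2k+2r-1}\,\mathbb E_x\,w(\psi_x).\tag{6}$$
*In particular, a cone over $\psi$ has weight $q^{2k+2r-1}w(\psi)$.*

*Proof.* For $y_1,\dots,y_{k-1}\in V'$, the value $\varphi(u,g_uy_1,\dots,g_uy_{k-1})$ equals
$$\varphi(u,y_1,\dots,y_{k-1})-\sum_i(-1)^{i-1}\eta(y_i,x)\,\varphi(u,e,y_1,\dots,\widehat{y_i},\dots,y_{k-1}).$$
By (5) this is $\psi_x(y_1,\dots,y_{k-1})$. There are $q^{2m-3}$ isotropic points outside $e^\perp$, so (4) gives (6). For a cone $e^\flat\wedge\psi$, the point $\langle e\rangle$ is deep, $w_e(\varphi)=0$, and $\psi_x=\psi$ for all $x$. ∎

**Lemma 2.** *A form of type $(k,r)$ with weight $0$ is zero.*

*Proof.* Use induction on $k$, the case $k=0$ being trivial. If $w(\varphi)=0$, all local forms have weight $0$ and therefore vanish. So any isotropic point $\langle e\rangle$ is deep, and all the forms $\psi_x$ vanish. Taking $x=0$ gives $\psi=0$. The linear map $x\mapsto\iota_x\alpha$ then equals the semilinear map $x\mapsto x^\flat\wedge\beta$, so both are zero. Since $k\ge1$ and $k-2<\dim V'$, we get $\alpha=\beta=0$. ∎

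**Lemma 3.** *Let $k\ge2$ and let $\varphi$ be as in (5), so that $\beta$ has type $(k-2,r+2)$.*

*(a) If $\alpha=0$, then $w(\varphi)\ge q^{4r+4}\varepsilon_{r+1}\varepsilon_{r+2}\,w(\beta)$.*

*(b) If $r=0$, then $w(\varphi)\ge q^4(1-q^{-2})\,w(\beta)$. If equality holds, then every $\psi_x$ vanishes on every t.i. $(k-1)$-space $Y\subset V'$ with $\beta|_Y=0$.*

*Proof.* Let $\mathcal Y$ be the set of t.i. $(k-1)$-spaces $Y\subset V'$ with $\beta|_Y\ne0$. Every t.i. $(k-2)$-space of $V'$ lies in $\mu_{r+2}$ t.i. $(k-1)$-spaces of $V'$. For $Y\in\mathcal Y$, the form $\beta|_Y$ is the contraction of a volume form by a nonzero vector. It is therefore nonzero on exactly the $q^{2(k-2)}$ hyperplanes of $Y$ that miss this vector. Thus
$$|\mathcal Y|=q^{-2(k-2)}\mu_{r+2}\,w(\beta).$$

Fix a basis $\mathbf y$ of some $Y\in\mathcal Y$. The function $x\mapsto\psi_x(\mathbf y)$ is the sum of a constant, a linear functional and a nonzero semilinear functional. It is thus a nonconstant $\mathbb F_q$-affine map, so it is nonzero for a proportion at least $\kappa=1-q^{-1}$ of all $x$. If $\alpha=0$, it maps onto $K$, and we may take $\kappa=1-q^{-2}$.

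Counting in (6) only the spaces in $\mathcal Y$ gives
$$w(\varphi)\ge\kappa\,q^{2r+3}\mu_{r+2}\,w(\beta).$$
By (2), this yields both inequalities. Equality requires that no space outside $\mathcal Y$ lies in the support of any $\psi_x$. ∎

For $k\ge2$ define
$$c=c(k,r):=q^{2k+2r-1}d(k-1,r)=q^{k(k+2r)}\delta(k-1,r).$$
If the Theorem holds for type $(k-1,r)$, then by Lemma 1 every nonzero cone of type $(k,r)$ has weight at least $c$. Equality holds exactly for cones over minimum weight forms.

**Lemma 4.** *Let $k\ge2$, assume the Theorem for type $(k-1,r)$, and let $\varphi$ have type $(k,r)$.*

*(a) If all deep points lie in $e^\perp$ for some isotropic $e\neq0$, then $w(\varphi)\ge c+w_e(\varphi)$.*

*(b) If $w(\varphi)\le(1-s)c$ for some $s\ge0$, then*
$$(q^2-1)|\mathcal D|\ge q^{2k+2r-1}+(-1)^r(q-1)q^{m-1}-1+s\,q^{2k+2r-1}(q^{2k}-1).$$

*Proof.* Every non-deep isotropic point $\langle u\rangle$ satisfies $w(\varphi_u)\ge d(k-1,r)$. So (a) follows from (4). By (3),
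$$(q^2-1)(\mu_m-|\mathcal D|)\le(1-s)\,q^{2k+2r-1}(q^{2k}-1),$$
and (b) follows from (2). ∎

## 3. Two weight computations

**Lemma 5.** *If $U$ is a non-degenerate $k$-subspace, then $w(\varphi_U)=q^{k(k+2r)}\varepsilon_{r+1}\cdots\varepsilon_{r+k}$.*

*Proof.* The support consists of the t.i. complements to $U^\perp$. These are the graphs of the isometric embeddings $(U,-\eta)\to(U^\perp,\eta)$. By Witt's theorem there are $|GU_{k+r}(q)|/|GU_r(q)|$ of them, and $|GU_n(q)|=q^{n^2}\varepsilon_1\cdots\varepsilon_n$. ∎

**Lemma 6.** *A Pfaffian form $\gamma$ of type $(k,r)$ has weight*
$$\frac{|Sp_m(q)|}{|Sp_r(q)|\,|Sp_k(q^2)|}=q^{k(k+2r)}\,\frac{\prod_{i=r/2+1}^{r/2+k}(1-q^{-2i})}{\prod_{i=1}^{k/2}(1-q^{-4i})}.$$
*For $r\in\{0,2\}$ this equals $d(k,r)$. Moreover, $\ell\wedge\gamma\ne0$ for every nonzero $\ell\in V^*$.*

*Proof.* Let $\omega=\theta\eta$ on the $\mathbb F_q$-structure $V_0$, and let $\sigma$ be the semilinear involution fixing $V_0$. Then $\theta\eta(x,y)=\omega(x,\sigma y)$ on $V$. On $V_0$ we have $\overline{\omega(x,y)}=-\theta\eta(y,x)=\omega(x,y)$. So $V_0$ is a symplectic space over $\mathbb F_q$, and $\omega(\sigma x,\sigma y)=\overline{\omega(x,y)}$ on $V$.

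The support of $\gamma$ consists of the t.i. $k$-spaces on which $\omega$ is non-degenerate. Each has $|Sp_k(q^2)|$ ordered bases whose $\omega$-Gram matrix is the standard symplectic matrix $J$. A tuple $(x_1,\dots,x_k)$ is such a basis of a member of the support exactly when $(x_1,\dots,x_k,\sigma x_1,\dots,\sigma x_k)$ has $\omega$-Gram matrix $J\oplus J$.

Fix $\zeta\in K\setminus\mathbb F_q$ and write $x_i=a_i+\zeta b_i$ with $a_i,b_i\in V_0$. The condition becomes that $(a_1,\dots,a_k,b_1,\dots,b_k)$ has Gram matrix
$$\Gamma=P^{-T}(J\oplus J)P^{-1},\qquad P=\begin{pmatrix}I&I\\ \zeta I&\bar\zeta I\end{pmatrix}.$$
Conjugation interchanges the two block columns of $P$, so $\bar\Gamma=\Gamma$. Thus $\Gamma$ is a non-singular alternating matrix over $\mathbb F_q$. By Witt's theorem there are $|Sp_m(q)|/|Sp_r(q)|$ such tuples.

The displayed formula now follows from $|Sp_n(q)|=q^{n(n+1)/2}\prod_{i=1}^{n/2}(1-q^{-2i})$. For $r\in\{0,2\}$ the denominator cancels exactly the factors of the numerator with $i$ even, leaving $d(k,r)$.

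Finally, $\{\ell:\ell\wedge\gamma=0\}$ is an $Sp(V,\omega)$-invariant subspace of $V^*$. It is proper when $V\neq0$, because $\gamma\ne0$ and $k<m$. By irreducibility it is zero. ∎

## 4. The structure of the set of deep points

**Proposition 7.** *Let $\varphi\ne0$ have type $(k,r)$, with $k\ge2$ and $r\ne1$. Put $M=k$ if $r=0$, and $M=k+r-1$ if $r\ge2$. Suppose that no nonzero isotropic vector is orthogonal to all deep points. Then one of the following holds:*

*(i) $r\ge2$ and $\varphi=\varphi_U$ with $U$ non-degenerate;*

*(ii) $r\in\{0,2\}$, $k$ is even, and $\varphi$ is Pfaffian;*

*(iii) $(q^2-1)|\mathcal D|\le3q^{2M-1}$.*

*Proof.* Note that $M\ge k$ and $m\le2M$, with $m=2M$ exactly when $r\in\{0,2\}$.

**Step 1: components.** For isotropic $u\ne0$ and $t\in K$, put $T_{u,t}(x)=x+t\eta(x,u)u$. By multilinearity,
$$T_{u,t}^*\varphi=\varphi+t\,u^\flat\wedge\iota_u\varphi.\tag{7}$$
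So if $\langle u\rangle$ is deep, the whole root subgroup $\{T_{u,t}:t\in K\}$ fixes $\varphi$. (These maps need not preserve $\eta$.)

Let $W$ be the span of $\mathcal D$. By hypothesis $W^\perp$ contains no nonzero isotropic vector, so $W$ is non-degenerate. Join two deep points when they are not orthogonal. Let $\mathcal D_i$ be the connected components of this graph, $W_i$ their spans, and $n_i=\dim W_i$. The $W_i$ are mutually orthogonal and span $W$. Hence each $W_i$ is non-degenerate, $n_i\ge2$, and $\sum n_i\le m$.

Let $G_i$ be generated by all $T_{u,t}$ with $\langle u\rangle\in\mathcal D_i$ and $t\in K$. It fixes $\varphi$ and acts trivially on $W_i^\perp$.

The group $G_i$ is irreducible on $W_i$. Indeed, a nonzero invariant subspace is not orthogonal to some point of $\mathcal D_i$, so it contains that point. It then contains all neighbours of that point, and so all of $\mathcal D_i$.

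Since $|K|\ge4$, McLaughlin's theorem gives $G_i=SL(W_i)$ or $G_i=Sp(W_i,\omega_i)$. Call the component *linear* in the first case and *symplectic* otherwise.

**Step 2: sizes of components.** For a linear component, (2) gives
$$(q^2-1)|\mathcal D_i|\le(q^2-1)\mu_{n_i}\le\tfrac32q^{2n_i-1}.\tag{8}$$

For a symplectic component, define a semilinear bijection $\sigma$ of $W_i$ by $\theta\eta(x,y)=\omega_i(x,\sigma y)$. The axis of a symplectic transvection is the hyperplane $\omega_i$-orthogonal to its centre. So for each $\langle u\rangle\in\mathcal D_i$ we have $\sigma u=\lambda_uu$ with $\lambda_u\in K^*$. For adjacent points $\langle u\rangle,\langle v\rangle$,
$$\theta\eta(u,v)=\lambda_v\,\omega_i(u,v),\qquad\theta\eta(v,u)=-\lambda_u\,\omega_i(u,v).$$
Taking norms gives $\lambda_u\bar\lambda_u=\lambda_v\bar\lambda_v$. By connectedness we can rescale $\omega_i$ so that all these norms equal 1.

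The linear map $\sigma^2$ then fixes a spanning set of $W_i$, so $\sigma$ is an involution. Its fixed vectors form an $\mathbb F_q$-structure on which $\omega_i=\theta\eta$. Thus $\omega_i$ is compatible with $\eta|_{W_i}$. Every point of $\mathcal D_i$ is spanned by a fixed vector, so
$$(q^2-1)|\mathcal D_i|\le(q+1)(q^{n_i}-1)\le\tfrac32q^{n_i+1}.\tag{9}$$

**Step 3: a large linear component.** Suppose a linear component has $n_i>M$, so that $n_i>k$. For $0<j<n_i$, the diagonal subgroup of $SL(W_i)$ fixes no nonzero element of $\bigwedge^jW_i^*$, since it acts non-trivially on each monomial. Now
$$\textstyle\bigwedge^kV^*=\bigoplus_{j=0}^k\bigwedge^jW_i^*\otimes\bigwedge^{k-j}(W_i^\perp)^*,$$
so $\varphi\in\bigwedge^k(W_i^\perp)^*$. Therefore $k\le\dim W_i^\perp\le m-M-1$. This is impossible if $r=0$. If $r\ge2$, it forces $\dim W_i^\perp=k$, and (i) holds with $U=W_i^\perp$.

**Step 4: a large symplectic component.** Suppose a symplectic component has $n_i>2M-2$. As $n_i$ is even and $m\le 2M$, we get $W_i=V$ and $r\in\{0,2\}$.

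In symplectic coordinates write $\omega_i=\sum_jz_j$ with $z_j=x_j\wedge y_j$. The form $\varphi$ is invariant under each scaling $(x_j,y_j)\mapsto(ax_j,a^{-1}y_j)$, so it is a linear combination of products of distinct $z_j$. It is also invariant under permutations of the indices, so all coefficients are equal. Hence $k$ is even, and the $Sp(V,\omega_i)$-invariant $k$-forms make up a 1-dimensional space. This space contains the Pfaffian forms attached to $\omega_i$, so (ii) holds.

**Step 5: the remaining case.** Now $n_i\le M$ for linear components and $n_i\le2M-2$ for symplectic ones. The functions $q^{2n-1}/n$ and $q^{n+1}/n$ are non-decreasing on the positive integers, and $2M-2\ge M$. So (8) and (9) both give
$$(q^2-1)|\mathcal D_i|\le\frac{3n_i}{2M}\,q^{2M-1}.$$
Summing over $i$ and using $\sum n_i\le2M$ gives (iii). ∎

## 5. Proof of the Theorem for $r\ge2$

We use induction on $k$, for all $r\ge2$ simultaneously. Let $k\ge2$. Recall that $\delta(1,r)$ is $1$ for even $r$ and $\varepsilon_{r+1}$ for odd $r$. Also
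$$c\le q^{k(k+2r)}\delta(1,r).\tag{10}$$

**Claim.** *A nonzero form $\varphi$ with $w(\varphi)\le c$ is a cone, or else $r=2$, $k$ is even and $\varphi$ is Pfaffian.*

*Case A: all deep points lie in $e^\perp$ for some isotropic $e\neq0$.*

By Lemma 4(a), $w_e(\varphi)=0$. In particular $w(\varphi_e)=0$, so $\langle e\rangle$ is deep by Lemma 2. In the expansion (5), the form $\alpha$ has type $(k,r-2)$. It has weight $0$ because $V'\subset e^\perp$. So $\alpha=0$ by Lemma 2.

If $\beta\ne0$, then Lemma 3(a) and induction give
$$w(\varphi)\ge q^{k(k+2r)}\,\varepsilon_{r+1}\varepsilon_{r+2}\,\delta(k-2,r+2).$$
Here $\delta(k-2,r+2)=1$ for even $r$, and $\delta(k-2,r+2)\ge\varepsilon_{r+3}$ for odd $r$. In both cases (1) and (10) give $w(\varphi)>c$, a contradiction. Hence $\beta=0$ and $\varphi$ is a cone.

*Case B: there is no such $e$.*

Apply Proposition 7, with $M=k+r-1\ge3$. Alternative (i) gives $w(\varphi)>c$ by Lemma 5, (1) and (10), so it does not occur.

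For odd $r\ge3$ we have $(q-1)q^{m-1}/q^{2M+1}=(q-1)q^{-r}\le\frac18$. So for either parity of $r$, Lemma 4(b) with $s=0$ gives
$$(q^2-1)|\mathcal D|\ge\tfrac78q^{2M+1}-1\ge\tfrac72q^{2M-1}-1>3q^{2M-1}.$$
This excludes (iii). Hence (ii) holds, and the Claim is proved.

If $r=2$ and $k$ is even, the Pfaffian forms have weight $d(k,2)<c$ by Lemma 6. Nonzero cones have weight at least $c$. So the minimum weight forms are exactly the Pfaffian forms.

In all other cases $d(k,r)=c$, and the minimum weight forms are exactly the cones over minimum weight forms of type $(k-1,r)$. For $r=2$ this is the stated description. For $r\ge3$, note that if $0\neq e\in U\cap U^\perp$, then $\varphi_U$ is a cone over $\varphi_{U/\langle e\rangle}$, and $\eta$ has the same rank on $U$ as on $U/\langle e\rangle$. Parts 1 and 2 follow by induction. ∎

## 6. Proof of the Theorem for $r=0$

Here $m=2k$, and the t.i. $k$-spaces are called *generators*. They satisfy $X=X^\perp$.

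### Real forms

Fix an orthonormal basis $b_1,\dots,b_{2k}$ of $V$, and extend $\eta$ to $\bigwedge^kV$ by Gram determinants. Define a semilinear map $*$ on $\bigwedge^kV$ by
$$\xi'\wedge*\xi=\eta(\xi',\xi)\,b_1\wedge\dots\wedge b_{2k}.$$
It commutes with $SU(V)$, and evaluation on monomials gives $*^2=(-1)^k$. If $\xi$ spans $\bigwedge^kX$, then $y\wedge*\xi=0$ for all $y\in X^\perp$. So $*\xi$ spans $\bigwedge^kX^\perp$.

Choose $a\in K$ with $a\bar a=(-1)^k$. Then $\xi\mapsto a\,(*\xi)$ is a semilinear involution. Its fixed space $\Lambda_0$ is an $SU(V)$-invariant $\mathbb F_q$-structure of $\bigwedge^kV$. For every generator $X$, the point $\bigwedge^kX$ is spanned by a vector of $\Lambda_0$.

Call $\varphi$ *real* if $\varphi(\Lambda_0)\subseteq\mathbb F_q$. The real forms are an $\mathbb F_q$-structure of $\bigwedge^kV^*$.

**Lemma 8.** *Let $k\geq2$ and $r=0$.*

*(a) Every nonzero form of minimum weight is a scalar multiple of a real form.*

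*(b) A real form vanishes on exactly one, or on all, of the $q+1$ generators containing a given t.i. $(k-1)$-space $Y$.*

*(c) If $\varphi$ is real and $\beta=0$ in (5), then $\alpha=0$.*

*Proof.* (a) Write $\varphi=\varphi_1+\zeta\varphi_2$ with $\varphi_1,\varphi_2$ real and $\zeta\in K\setminus\mathbb F_q$. The support of $\varphi$ is the union of the supports of $\varphi_1$ and $\varphi_2$. If both forms are nonzero, minimality forces these supports to coincide. Then $\varphi_1-b\varphi_2$ has smaller weight for a suitable $b\in\mathbb F_q$, so it is zero.

(b) The generators through $Y$ give $q+1$ distinct points of the 2-dimensional space $(\bigwedge^{k-1}Y)\wedge Y^\perp$, each spanned by a vector of $\Lambda_0$. So this space meets $\Lambda_0$ in a 2-dimensional $\mathbb F_q$-space, and the generators account for all its 1-dimensional subspaces. A real form restricts to an $\mathbb F_q$-valued linear functional on it.

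(c) Let $y_1,\dots,y_{k-1}$ be a basis of a generator of $V'$. Choose $b\in K^*$ with $b\,f\wedge y_1\wedge\dots\wedge y_{k-1}\in\Lambda_0$. Applying the maps $g_u\in SU(V)$ and Lemma 1 shows that $b\,\psi_x(y_1,\dots,y_{k-1})\in\mathbb F_q$ for all $x\in V'$.

Since $\beta=0$, the $K$-linear functional $x\mapsto b\,\alpha(x,y_1,\dots,y_{k-1})$ takes values in $\mathbb F_q$, and so it vanishes. Thus every $\iota_x\alpha$ has weight $0$. By Lemma 2 every $\iota_x\alpha$ is zero, so $\alpha=0$. ∎

We now prove the Theorem for $r=0$ by induction on $k$.

### Even $k\ge2$

Here $d(k,0)=(1-q^{2-2k})c$. Let $\varphi\ne0$ satisfy $w(\varphi)\le d(k,0)$. Since $w(\varphi)<c$, Lemma 4(a) shows that the hypothesis of Proposition 7 holds. Lemma 4(b) with $s=q^{2-2k}$ gives
$$(q^2-1)|\mathcal D|\ge(q+1)(q^{2k}-1)>3q^{2k-1}.$$
So $\varphi$ is Pfaffian. Conversely, Pfaffian forms have weight $d(k,0)$ by Lemma 6.

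### Odd $k\ge3$

Here
$$d(k,0)=c=q^4(1-q^{-2})\,d(k-2,2).\tag{11}$$
Cones over Pfaffian forms have weight $c$, and by induction all other nonzero cones have larger weight. By Lemma 8(a), it suffices to show that a nonzero real form $\varphi$ with $w(\varphi)\le c$ is a cone.

Suppose it is not. Lemma 4(b) with $s=0$ gives
$$|\mathcal D|\ge\frac{q^{2k}-1}{q^2-1}.\tag{12}$$
For each deep point $\langle e\rangle$ put
$$L(e)=\{y\in V: y^\flat\wedge\iota_e\varphi=0\}.$$

**Step 1: $L(e)$ is a t.i. 2-space containing $e$.** Expand $\varphi$ as in (5). Since $\varphi$ is not a cone, Lemma 8(c) gives $\beta\ne0$. By Lemma 3(b), Section 5 and (11),
$$c\ge w(\varphi)\ge q^4(1-q^{-2})\,w(\beta)\ge c .$$
So equality holds in Lemma 3(b), and $\beta$ is a minimum weight form of type $(k-2,2)$.

By Section 5, $\beta=z^\flat\wedge\gamma$, where $z,z'$ is a hyperbolic pair in $V'$ and $\gamma$ is a Pfaffian form on $\langle e,f,z,z'\rangle^\perp$. Thus $\iota_e\varphi=-e^\flat\wedge z^\flat\wedge\gamma$. The last assertion of Lemma 6 gives $L(e)=\langle e,z\rangle$.

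**Step 2: every point $\langle e'\rangle\subset L(e)$ is deep, and $L(e')=L(e)$.** Let $X$ be a generator meeting $L(e)$ non-trivially. We show that $\varphi|_X=0$. This is clear if $e\in X$.

Otherwise $X\not\subset e^\perp$. So $X=g_u(\langle f\rangle\oplus Y)$ for some $u=f+x+te$ and some generator $Y$ of $V'$. The space $X\cap e^\perp=g_uY$ contains a vector of $z+\langle e\rangle$. Since $g_u$ acts trivially on $e^\perp/\langle e\rangle$, we get $z\in Y$. Then $Y\subset z^\perp$, so $\beta|_Y=0$. The equality clause of Lemma 3(b) gives $\psi_x|_Y=0$, that is, $\varphi|_X=0$.

By Lemma 2, all points of $L(e)$ are therefore deep. So the sesquilinear map $(y_1,y_2)\mapsto y_2^\flat\wedge\iota_{y_1}\varphi$ vanishes on the diagonal of $L(e)\times L(e)$. By polarization it vanishes on all of $L(e)\times L(e)$. Thus $L(e)\subseteq L(e')$, and equality follows from Step 1 applied to $e'$.

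Hence the spaces $L(e)$ partition $\mathcal D$, and
$$q^2+1\ \text{ divides }\ |\mathcal D|.\tag{13}$$

**Step 3: any two deep points are orthogonal.** Suppose $\langle e\rangle$ and $\langle u\rangle$ are deep and $\eta(e,u)\ne0$. The transvection $T=T_{u,\theta}$ preserves $\eta$ because $\theta+\bar\theta=0$, and it preserves $\varphi$ by (7).

Choose $0\ne e'\in L(e)\cap u^\perp$. Then $Te'=e'$, so $T$ preserves $L(e')=L(e)$. But $Te-e$ is a nonzero multiple of $u$, so $u\in L(e)$. This is impossible, since $L(e)$ is totally isotropic.

**Conclusion.** By Step 3, $\mathcal D$ lies in a generator. Then (12) forces $|\mathcal D|=1+q^2+\dots+q^{2(k-1)}$. Since $k$ is odd, this is congruent to $1$ modulo $q^2+1$, contradicting (13). ∎

## 7. Proof of the Theorem for $r=1$

Let $\dim V=2k+1$, and let $\widetilde V=V\perp\langle v\rangle$ with $v$ non-isotropic. For a $(k+1)$-form $\Phi$ on $\widetilde V$ put $\rho(\Phi)=(\iota_v\Phi)|_V$.

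**Proposition 9.** *The map $\rho$ is an $\mathbb F_q$-linear bijection from the real forms of type $(k+1,0)$ on $\widetilde V$ onto the forms of type $(k,1)$ on $V$. For real $\Phi$ we have $w(\Phi)=q\,w(\rho(\Phi))$.*

*Proof.* Since $V$ has Witt index $k$, every generator of $\widetilde V$ meets $V$ in a t.i. $k$-space. Fix such a space $X$, with basis $x_1,\dots,x_k$. Consider the functional $\ell=\Phi(\cdot,x_1,\dots,x_k)$ on the 2-dimensional space $X^\perp/X$, with $\perp$ taken in $\widetilde V$.

By Lemma 8(b), either $\ell=0$ or $\ker\ell$ is an isotropic point. In the first case, no generator through $X$ is in the support of $\Phi$, and $\ell(v)=0$. In the second case, exactly $q$ generators through $X$ are in the support, and $\ell(v)\ne0$ because $v$ is non-isotropic. Since $\ell(v)=\rho(\Phi)(x_1,\dots,x_k)$, summing over $X$ gives the weight formula.

By Lemma 2, $\rho$ is therefore injective on real forms. Both spaces have $\mathbb F_q$-dimension $\binom{2k+2}{k+1}=2\binom{2k+1}{k}$, so it is bijective. ∎

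By Proposition 9, Lemma 8(a) and Section 6, the minimum weight in type $(k,1)$ is
$$q^{-1}d(k+1,0)=q^{k(k+2)}\prod_{i=1}^{\lceil k/2\rceil}\bigl(1-q^{-(4i-2)}\bigr)=d(k,1).$$
It is attained exactly by the images of the real minimum weight forms. Every minimum weight form $\Phi$ is a scalar multiple of a real one, and $\rho$ is $K$-linear. This gives part 4 and completes the proof of the Theorem. ∎

**A numerical check.** Take $q=2$. Up to scalars there are $|SU_4(2)|/|Sp_4(2)|=36$ Pfaffian forms of type $(2,0)$, and $\mu_6=693$. So there are $693\cdot36=24948$ real minimum weight forms of type $(3,0)$. By Proposition 9, $C(2,5)$ has $24948$ words of minimum weight $192$. This agrees with the exhaustive computation reported in [3].
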